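\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rank}{rank}

\title{A short computation of the self-extensions in the\\
mod $p$ Jacquet--Langlands correspondence over $\Qp$}
\author{Claude}
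\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be the quaternion division algebra over $\Qp$, with $p\ge5$. Tang recently showed that the $D^\times$-representation attached to a generic two-dimensional mod $p$ Galois representation has self-extension groups, with fixed central character, of dimensions $1,3,3$ in degrees $0,1,2$, and none in higher degrees. We give a much shorter proof, which needs neither spectral sequences nor homological algebra over graded rings. The group $\Ext^1$ is obtained from the Euler characteristics of suitable finite quotients of the dual module.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p\ge5$, a sufficiently large finite field $\FF$ of characteristic $p$, and the quaternion division algebra $D$ over $\Qp$. Scholze \cite{Sch18} constructed functors $\cS^i$ from admissible smooth representations of $\GL_2(\Qp)$ to those of $D^\times$. They are expected to realize a mod $p$ Jacquet--Langlands correspondence, and have been studied in \cite{Lud17,Pas22,HW24a,HW24b,HM}.

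Let $\rhobar:\Gal(\overline{\mathbb Q}_p/\Qp)\to\GL_2(\FF)$ be generic in the sense of Section~\ref{sec:JL}, and let $\pi(\rhobar)$ correspond to it under the mod $p$ local Langlands correspondence. Hu and Wang \cite[Theorem 1.4]{HW24a} proved that
\begin{equation}\label{eq:JL}
\cS^1(\pi(\rhobar))\cong\rhobar(-1)\boxtimes\JL(\rhobar),
\end{equation}
where $\JL(\rhobar)$ is an admissible smooth representation of $D^\times$. Write $\zeta$ for its central character. The purpose of this paper is to simplify the proof of the main theorem of Tang \cite{Tan26}.

\begin{theorem}[{\cite[Theorem 1.1]{Tan26}}]\label{thm:main}
For generic $\rhobar$, the extension groups in the category of smooth $D^\times$-representations with central character $\zeta$ satisfy
\[
\dim_\FF\Ext^i_{D^\times,\zeta}\bigl(\JL(\rhobar),\JL(\rhobar)\bigr)=
\begin{cases}1,&i=0,\\ 3,&i=1,2,\\ 0,&i\ge3.\end{cases}
\]
\end{theorem}

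Tang attributes the case $i=0$ to Hu and Pa\v sk\=unas. For $i=1,2$ we know of no proof other than the one in \cite{Tan26}.

Here is the strategy. Let $M$ be the Pontryagin dual of $\JL(\rhobar)$, a module over the Iwasawa algebra $\Lambda$ of Section~\ref{sec:notation}. Like \cite{Tan26}, we use only two facts about it:
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item the structure of its graded module, due to Hu and Wang;
\item its essential self-duality, which comes from the work of Kohlhaase and Hansen--Mann.
\end{enumerate}
A localization $M^\circ$ of $M$ satisfies $\Ext^2(M,X)^\vee\cong\Hom(X,M^\circ/M)$ for finitely generated $X$. Put $d=\dim\Hom(M,M^\circ/M)$. Once the poles of such homomorphisms are bounded (Proposition~\ref{prop:poles}), a short calculation gives $d=3$, and the inequality $\dim\Ext^1(M,M)\ge d$ is formal.

The hard part is the opposite inequality. In \cite{Tan26} it rests on determining the infinitely many nonzero differentials of a multiplicative spectral sequence. We replace this by a count. Let $t\in\Lambda$ be a parameter on the unramified torus, and let $B=(p-1)p^n$. The Euler characteristic of $M$ against $M/t^BM$ vanishes. It follows that the map $\Ext^1(M,M)\to\Ext^1(M,M/t^BM)$ has rank
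\[
d+\dim\Hom(M,M/t^BM)-\dim\Hom(t^BM,M^\circ/M).
\]
Since $t^B$ is nearly central, each of these two $\Hom$ spaces contains a shifted copy of $\Hom(M,M^\circ/M)$. By the pole bound, the first is spanned by this copy and the projection. The second contains a further map, essentially $t^{-p^{n+1}}$. So the rank is at most $d$, and we let $n\to\infty$. This argument (Theorem~\ref{thm:reduction}) applies to $M$ itself, for irreducible and reducible $\rhobar$ alike.

Several ideas are taken from \cite{Tan26}: the weights on the module and the shape of the leading coefficients (\S4.2 there), the use of a summand of rank one (\S4.3), the use of duality and the Newton polygon argument behind our Lemma~\ref{lem:newton} (\S4.4), and the explicit maps $M\to M^\circ/M$ (\S\S4.5, 5.4). Our Section~\ref{sec:JL} follows \S7 there. No result of \cite{Tan26} is assumed.

Apart from the count above, we save work in three places. Direct summands come from a microlocalization and from a limit of nearly central operators, so no decomposition has to be lifted through resolutions. Leading terms are read off from group commutators, so we need neither a presentation of $\Lambda$ nor a weighted filtration on it. Finally, self-duality enters through a single adjointness relation, so no dual module has to be computed. We do not revisit the application to deformation rings in \cite[\S6]{Tan26}.

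\section{Notation and preliminaries}\label{sec:notation}

Put $\ell=(p+1)/2\ge3$. We fix an embedding $\FF_{p^2}\subseteq\FF$. We may enlarge $\FF$ freely, since this does not change the dimensions in question. We write $[x,x']=xx'-x'x$, and $(g,g')=gg'g^{-1}g'^{-1}$ for group elements. Thus $[g,g']=((g,g')-1)g'g$.

\subsection{Quaternionic notation}

Write $D=\mathbb Q_{p^2}\oplus\varpi\mathbb Q_{p^2}$, where $\varpi^2=p$ and $a\varpi=\varpi\sigma(a)$ for the Frobenius $\sigma$. Let $\cO_D$ be the maximal order, $Z_D=\Qp^\times$ the centre, $\Nr$ the reduced norm, and $U_D^n=1+\varpi^n\cO_D$. Let $H$ be the group of Teichm\"uller lifts $[a]$ with $a\in\FF_{p^2}^\times$. The character $\alpha([a])=a^{p-1}$ of $H$ has order $p+1$.

Let $G=U_D^1/(1+p\ZZ_p)$, and let $G_n$ be the image of $U_D^n$. Then $(G_m,G_n)\subseteq G_{m+n}$. The map $1+\varpi^n[a]\mapsto a$ identifies $G_n/G_{n+1}$ with $\FF_{p^2}$ for odd $n$, and with $\FF_{p^2}/\FF_p$ for even $n$. As $p\ge5$, the logarithm identifies $G_n$ with the trace zero part of $\varpi^n\cO_D$. Hence $g\mapsto g^p$ is a bijection $G_n\to G_{n+2}$ for every $n\ge1$.

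Choose $\xi\in\FF_{p^2}^\times$ with $\xi^p=-\xi$, and put $\gamma=1+\varpi$ and $\gamma_n=1+\varpi^n[\xi]$. We have $\gamma^{p^j}\equiv1+\varpi^{2j+1}$ modulo $\varpi^{2j+2}$, so $(\gamma_n,\gamma^{p^j})\equiv1-2\varpi^{n+2j+1}[\xi]$ modulo $\varpi^{n+2j+2}$. Therefore
\begin{equation}\label{eq:comm}
(\gamma_n,\gamma^{p^j})\in G_{n+2j+1}\setminus G_{n+2j+2}\qquad(n\ge1,\ j\ge0).
\end{equation}

Let $\Lambda=\FF[[G]]$, with maximal ideal $\fm$. We use the elements
\[
Y=\sum_{a\in\FF_{p^2}^\times}a^{-1}(1+\varpi[a]),\quad
Z=\sum_{a\in\FF_{p^2}^\times}a^{-p}(1+\varpi[a]),\quad
T=\gamma-1,\quad t=\gamma_2-\gamma_2^{-1}
\]
of $\fm$. Under conjugation, $H$ acts on $Y,Z,t$ by $\alpha,\alpha^{-1},1$. Conjugation by $\varpi$ exchanges $Y$ and $Z$, fixes $T$, and sends $t$ to $-t$. The anti-involution $g\mapsto g^{-1}$ sends $Y,Z$ to $-Y,-Z$, because $1-\varpi[a]$ is inverse to $1+\varpi[a]$ in $G$.

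The map $G/G_2\to\fm/\fm^2$, $g\mapsto g-1$, is additive. So it has the form $aA+a^pA'$, where $a\in\FF_{p^2}$ is the class of $g$. Substituting into the definitions of $Y$ and $Z$ gives
\begin{equation}\label{eq:linear}
g-1\equiv-aY-a^pZ\pmod{\fm^2}.
\end{equation}
In particular $Y$ and $Z$ generate $\Lambda$ topologically. By \cite[\S2]{HW24b}, $\gr_\fm\Lambda$ is the enveloping algebra of the Heisenberg Lie algebra generated by their symbols $y,z$. So $y^p$ and $z^p$ are central in $\gr_\fm\Lambda$, and $\Lambda$ is a noetherian domain of finite global dimension.

\subsection{Assumptions}

Let $\pi$ be an admissible smooth $\FF$-representation of $D^\times$ with central character $\zeta$, and put $M=\pi^\vee$. Indices $i$ on characters, vectors and their coefficients are read modulo $2$. We consider two conditions.

\begin{enumerate}[label=(\roman*)]
\item\label{A1} There are a character $\chi$ of $H$ and an integer $r$ for which one of the following holds, as graded $\gr_\fm\Lambda$-modules with $H$-action.

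\emph{Irreducible case.} Here $2\le r\le p-3$, $\chi^\sigma=\chi\alpha^r$, and
\[
\gr_\fm M\cong\bigoplus_{i=0,1}\bigl((\psi_i\otimes\FF[z])\oplus(\psi_i\alpha\otimes\FF[y])\bigr),
\qquad\psi_0=\chi^{-1},\ \psi_1=(\chi^\sigma\alpha)^{-1}.
\]
\emph{Reducible case.} Here $1\le r\le p-4$, $\chi^\sigma=\chi\alpha^{r+2}$, and
\[
\gr_\fm M\cong\bigoplus_{i=0,1}\psi_i\otimes\FF[y,z]/(yz),
\qquad\psi_0=\chi^{-1},\ \psi_1=(\chi^\sigma)^{-1}.
\]
\item\label{A2} There is an $\cO_D^\times$-equivariant isomorphism of $\Lambda$-modules $\E^2(M)\otimes\eta\cong M$, where $\eta=\zeta^{-1}\circ\Nr$. Here $\E^2(M)=\Ext^2_\Lambda(M,\Lambda)$, on which the group acts through $M$ and by conjugation on $\Lambda$.
\end{enumerate}

Condition \ref{A1} is in force until the end of Section~\ref{sec:count}. Condition \ref{A2} is used only in that section. To treat both cases together, put $\varepsilon=0$ in the irreducible case and $\varepsilon=1$ in the reducible case. Put $n_0=r+1+\varepsilon$ and $n_1=p+1-n_0$. Then
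\begin{equation}\label{eq:chars}
3\le n_i\le p-2,\qquad\psi_{i+1}=\psi_i\alpha^{-n_i},\qquad
\psi_0\psi_1\alpha^{1-\varepsilon}=(\chi\chi^\sigma)^{-1}=\eta|_H .
\end{equation}
In particular $M/\fm M$ is a multiplicity free representation of $H$.

By a \emph{module}, without further qualification, we mean a $\Lambda$-module with a compatible action of $D^\times$ and central character $\zeta^{-1}$. The group $\Delta=D^\times/U_D^1Z_D$ has order prime to $p$. For modules $X,X'$ put
\[
\Ext^i(X,X')=\Ext^i_\Lambda(X,X')^\Delta,\qquad h^i(X,X')=\dim_\FF\Ext^i(X,X'),
\]
and write $\Hom=\Ext^0$. Pontryagin duality gives $\Ext^i_{D^\times,\zeta}(\pi,\pi)\cong\Ext^i(M,M)$.

\subsection{Localization and duality}

Let $\Lambda_z$ and $V$ be the microlocalizations of $\Lambda$ and $M$ at the central multiplicative set $\{cz^{pk}:c\in\FF^\times,\ k\ge0\}$. We need the following standard properties \cite[\S2.4]{AW13}. The ring $\Lambda_z$ is flat over $\Lambda$, the element $Z$ is a unit in it, and $\Lambda_z\otimes_\Lambda Q=0$ for finite $Q$. Moreover $V=\Lambda_z\otimes_\Lambda M$ is a complete filtered $\Lambda_z$-module whose graded module is $(\gr_\fm M)[z^{-p}]$. Since $H$ preserves the multiplicative set, $\cO_D^\times Z_D$ acts on $V$.

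Choose $H$-eigenvectors $u_i\in M\setminus\fm M$ of character $\psi_i$. In the reducible case take $u_1=\varpi u_0$. Let $e_i$ be the image of $u_i$ in $V$. By \ref{A1},
\[
V=\FF((Z))e_0\oplus\FF((Z))e_1,
\]
and the filtration steps are the $Z^kL$, where $L=\FF[[Z]]e_0\oplus\FF[[Z]]e_1$. As $y$ kills the graded module,
\begin{equation}\label{eq:L}
\fm Z^kL=Z^{k+1}L,\qquad YZ^kL\subseteq Z^{k+2}L\qquad(k\in\ZZ).
\end{equation}

Let $M^\circ=V\oplus V'$ be the module induced from $V$, where $V'=\varpi V$. Put $L'=\varpi L$. Frobenius reciprocity gives a map $M\to M^\circ$, whose associated graded map is
\[
\gr_\fm M\longrightarrow(\gr_\fm M)[z^{-p}]\oplus(\gr_\fm M)[y^{-p}].
\]
This is injective, and bijective in degrees $\ge\varepsilon$. By completeness,
\begin{equation}\label{eq:M}
M\subseteq L\oplus L',\qquad\fm^kM=Z^kL\oplus Y^kL'\quad(k\ge\varepsilon).
\end{equation}
Thus every element of $M^\circ/M$ is killed by a power of $\fm$. We write $u_i=e_i+e_i'$ with $e_i'\in L'$.

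\begin{lemma}\label{lem:duality}
For every finitely generated module $X$, we have
\[
\Ext^2(M,X)^\vee\cong\Hom(X,M^\circ/M),\qquad\Ext^i(M,X)=0\quad(i\ge3).
\]
There is also a perfect $\cO_D^\times$-invariant pairing between $\E^2(M)$ and $M^\circ/M$.
\end{lemma}

\begin{proof}
Let $Q$ be a finite $\Lambda$-module. By flatness, $\Ext^i_\Lambda(Q,V)=\Ext^i_{\Lambda_z}(\Lambda_z\otimes_\Lambda Q,V)=0$ for all $i$. The same holds for $V'$ by conjugation. Hence
\[
\Hom_\Lambda(Q,M)=0,\qquad\Ext^1_\Lambda(Q,M)=\Hom_\Lambda(Q,M^\circ/M).
\]
By \cite[V.2.5.8]{Laz65}, $G$ is a Poincar\'e group of dimension $3$. So $\Ext^i_\Lambda(M,Q)=H^i(G,\pi\otimes Q)$ is dual to $H^{3-i}(G,M\otimes Q^\vee)=\Ext^{3-i}_\Lambda(Q,M)$. This duality is compatible with conjugation by $D^\times$, because the adjoint action has determinant $1$.

Now let $X$ be a finitely generated $\Lambda$-module. Since $M$ has a resolution by finite free $\Lambda$-modules,
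\begin{equation}\label{eq:limit}
\Ext^i_\Lambda(M,X)=\varprojlim_Q\Ext^i_\Lambda(M,Q),
\end{equation}
where $Q$ runs over the finite quotients of $X$. So $\Ext^i_\Lambda(M,X)=0$ for $i\ge3$, and $\Ext^2_\Lambda(M,X)^\vee\cong\Hom_\Lambda(X,M^\circ/M)$ naturally in $X$. Take $\Delta$-invariants for the first assertion, and take $X=\Lambda$ for the second.
\end{proof}

\section{Weighted filtration}

\subsection{Leading terms}

Give the \emph{monomial} $Z^ke_i$ the weight $k+w_i$, where $w_i=\max(0,\ell-n_i)$. Note that $0\le w_i\le\ell-3$ and $w_{i+1}-w_i=n_i-\ell$. By \eqref{eq:chars}, the monomials with a given $H$-character form a chain
\begin{equation}\label{eq:chain}
\dots,\quad Z^{k-n_i}e_{i+1},\quad Z^ke_i,\quad Z^{k+n_{i+1}}e_{i+1},\quad Z^{k+p+1}e_i,\quad\dots
\end{equation}
along which the weight increases in steps of $\ell$. In particular the two monomials of any given weight have distinct characters.

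Let $F^kV$ be the closed span of the monomials of weight $\ge k$. Put $F^k=F^kV\oplus\varpi F^kV\subseteq M^\circ$. From now on $\gr$ refers to this filtration. By \eqref{eq:M},
\begin{equation}\label{eq:sandwich}
F^{\ell-1}\subseteq M\subseteq F^0 .
\end{equation}
We write $O(m)$ for any linear operator that raises the filtration index by at least $m$. By \eqref{eq:chain},
\begin{equation}\label{eq:round}
\text{an $H$-equivariant operator on $V$ which is $O(j\ell+1)$ is $O(j\ell+\ell)$.}
\end{equation}

\begin{lemma}\label{lem:leading}
The following hold on $V$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item We have $Y=O(\ell-1)$ and $T=-Z+O(2)$. Every element of $\fm$ is $O(1)$.
\item We have $t=O(\ell)$. The operators $\bar T,\bar t$ on $\gr V$, of degrees $1,\ell$, commute and satisfy $\bar t^{\,2}=\mu^2\bar T^{2\ell}$ for some $\mu\in\FF^\times$.
\item If $g\in G_n\setminus G_{n+1}$, then for some $c\in\FF^\times$,
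\[
g-1=\begin{cases}cT^{p^j}+O(p^j+1),&n=2j+1,\\ ct^{p^j}+O(\ell p^j+1),&n=2j+2.\end{cases}
\]
\item There are $b_i\in\FF^\times$ and $\beta_i\in\FF$ such that, for all $k\in\ZZ$,
\begin{equation}\label{eq:Y}
Y(Z^ke_i)\equiv b_i(k-\beta_i)Z^{k+n_{i+1}-1}e_{i+1}\pmod{Z^{k+p}L}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $YZ^ke_i$ has the character of $Z^{k-1}e_i$ and lies in $Z^kL$. So it involves only monomials that come after $Z^{k-1}e_i$ in its chain. Thus $Y=O(\ell-1)$. Since $\ell-1\ge2$, formula \eqref{eq:linear} gives (a), and also (c) for $n=1$. Taking $p^j$-th powers gives (c) for all odd $n$. In particular, the ideal generated by $G_3-1$ consists of operators that are $O(p)$.

By \eqref{eq:round}, $t=O(\ell)$. As $t$ is central modulo $G_3$, we have $[T,t]=O(p)$. Since $p>\ell+1$, the operators $\bar T$ and $\bar t$ commute. By \eqref{eq:comm},
\[
[t,\gamma]=[\gamma_2,\gamma]+\gamma_2^{-1}[\gamma_2,\gamma]\gamma_2^{-1}=cT^p+O(p+1),\qquad c\ne0.
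\]
As $p<2\ell$, the operator $t$ is not $O(2\ell)$, so $\bar t\neq0$ by \eqref{eq:round}. Next, $[t^2,\gamma]$ has the nonzero leading term $2c\bar T^p\bar t$, of degree $p+\ell<3\ell$. So $t^2$ is not $O(3\ell)$, and $\bar t^{\,2}\ne0$ by \eqref{eq:round} again. By \eqref{eq:chain} we can write $\bar te_i=b_i'Z^{n_{i+1}}e_{i+1}$. Then $\bar t^{\,2}=b_0'b_1'\bar T^{2\ell}$, so $b_0'b_1'\ne0$. This proves (b), after enlarging $\FF$.

An element of $G_2\setminus G_3$ is congruent to $\gamma_2^k$ modulo $G_3$, with $p\nmid k$. Since $t=(\gamma_2-1)(1+\gamma_2^{-1})$, this gives (c) for $n=2$, and then for all even $n$.

The group $G/G_2$ is abelian, so $[Y,Z]$ lies in the ideal generated by $G_2-1$. Hence $[Y,Z]=c't+O(\ell+1)$ with $c'\in\FF$. If $c'$ were zero, every commutator in $\Lambda$ would be $O(\ell+1)$. This fails for $[\gamma_1,\gamma]$, by \eqref{eq:comm} and (c). The Leibniz rule now gives $[Y,Z^k]=c'kZ^{k-1}t+O(k+\ell)$ for all $k\in\ZZ$. Applying this to $e_i$ and using \eqref{eq:chain}, we get (d) with $b_i=c'b_i'$.
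\end{proof}

Conjugating by $\varpi$, we see that the $F^k$ are modules, that $T$ and $t$ are bijective on $M^\circ$, and that $TF^k=F^{k+1}$ and $tF^k=F^{k+\ell}$. Their $p$-power powers are nearly central: for $g\in G$ and $k\in p^j\ZZ$,
\begin{equation}\label{eq:central}
[g,T^k]=O\bigl(k+(\ell-1)p^j\bigr),\qquad[g,t^k]=O\bigl(\ell k+(\ell-1)p^j\bigr).
\end{equation}
Indeed, the Leibniz rule reduces this to $k=p^j$. That case follows from Lemma~\ref{lem:leading}(c), because $T^{p^j}$ is central modulo $G_{2j+2}$ and $t^{p^j}$ is central modulo $G_{2j+3}$.

\subsection{A summand of rank one}

The operator $\theta=\mu^{-1}\bar t\,\bar T^{-\ell}$ is an involution of $\gr V$. In each degree it exchanges the lines spanned by the two monomials. We lift it by a limit, much as one constructs Hida's ordinary projector.

\begin{lemma}\label{lem:summand}
There is a $\Lambda$-linear projector $P=O(0)$ on $V$ that induces $(1+\theta)/2$ on $\gr V$.
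\end{lemma}

\begin{proof}
The operators on $V$ that are $O(0)$ form a profinite ring, through their action on the finite spaces $F^{-k}V/F^kV$. Let $J$ be a limit point of the sequence
\[
J_n=(\mu^{-1}t)^{p^n}T^{-\ell p^n}.
\]
Each $J_n$ induces $\theta^{p^n}=\theta$, and $[g,J_n]=O((\ell-1)p^n)$ for $g\in G$ by \eqref{eq:central}. So $J$ induces $\theta$ and commutes with $G$. From $J^2=1+O(1)$ we get $J^{2p^k}=1+O(p^k)$. Hence a limit point $J'$ of the sequence $J^{p^k}$ is a $\Lambda$-linear involution inducing $\theta$. Take $P=(1+J')/2$.
\end{proof}

Put $N=PV$. Each $\gr^kN$ has dimension one, so $N$ is a line over $\FF((T))$. On $\gr N$ we have $\bar t=\mu\bar T^\ell$. We say that an operator on $N$ has \emph{exact order} $m$ if it equals $cT^m+O(m+1)$ with $c\in\FF^\times$. By Lemma~\ref{lem:leading}(c), if $g\in G_n\setminus G_{n+1}$ then $g-1$ has exact order $\tau_n$, where
\[
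\tau_1=1,\qquad\tau_2=\ell,\qquad\tau_{n+2}=p\tau_n .
\]
The next lemma is a quantitative form of the argument in \cite[\S4.4]{Tan26}.

\begin{lemma}\label{lem:newton}
Let $f\in\FF((T))$ have valuation $m\ne0$, and put $v=v_p(m)$. Then for some $g\in G$, the operator $[g,f]$ on $N$ has an exact order, which is at most $m+\ell p^v-\tau_{v+1}$.
\end{lemma}

\begin{proof}
Put $x_n=\tau_{n+1}-1$, so that $0=x_0<x_1<\cdots$. By \eqref{eq:comm}, $[\gamma_n,T^{p^j}]$ has exact order $\tau_{n+1}p^j$. By the Leibniz rule, $[\gamma_n,T^k]$ has exact order $k+x_np^{v_p(k)}$ for every $k\ne0$. For $x\ge0$ define
\[
\nu(x)=\min_k\bigl(k+xp^{v_p(k)}\bigr),
\]
where $k$ runs over the nonzero exponents occurring in $f$. This function is concave and piecewise linear, with $\nu(0)=m$. Its slopes are among $p^v,\dots,p,1$.

If the minimum at $x_n$ is attained by a single $k$, then $[\gamma_n,f]$ has exact order $\nu(x_n)$. Otherwise the slope of $\nu$ drops at $x_n$. The slope can drop at most $v$ times. So the first $n\ge1$ with a single minimizer satisfies $n\le v+1$. For $1\le j\le n$, the slope on $(x_{j-1},x_j)$ is at most $p^{v+1-j}$. Therefore
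\[
\nu(x_n)\le m+\sum_{j=1}^{v+1}(\tau_{j+1}-\tau_j)p^{v+1-j}=m+\ell p^v-\tau_{v+1},
\]
where the sum telescopes because $\tau_{j+2}=p\tau_j$.
\end{proof}

\subsection{Bounding poles}

Let $B=0$, or $B=(p-1)p^n$ with $n\ge1$. As $B$ is even, $t^B$ commutes with $H$ and $\varpi$. Since $(\ell-1)p\ge3\ell$, formula \eqref{eq:central} gives $t^{-B}gt^B=g+O(3\ell)$ for $g\in G$. By \eqref{eq:sandwich}, $t^BM$ is therefore a submodule of $M$, and $t^B$ induces isomorphisms of modules
\begin{equation}\label{eq:shift}
F^{-\ell}/M\xrightarrow{\ \sim\ }F^{\ell B-\ell}/t^BM,\qquad
M/F^{3\ell}\xrightarrow{\ \sim\ }t^BM/F^{\ell B+3\ell}.
\end{equation}

\begin{proposition}\label{prop:poles}
Let $\varphi\in\Hom(M,M^\circ/t^BM)$. After subtracting a scalar multiple of the natural map, the image of $\varphi$ lies in $F^{\ell B-\ell}/t^BM$.
\end{proposition}

\begin{proof}
Put $a=\ell-1$. By \eqref{eq:sandwich}, $\varphi$ induces a map $\varphi':F^a\to M^\circ/F^{\ell B}$. Let $s\ge0$ be the least integer such that the image of $\varphi'$ lies in $F^{\ell B-s}/F^{\ell B}$. Subtract a scalar from $\varphi$ so that $s$ is as small as possible. It suffices to prove $s\le1$, for then $T^a\varphi(M)\subseteq\varphi(F^a)\subseteq F^{\ell B-1}/t^BM$.

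Suppose $s\ge2$, and put $m=\ell B-s-a$. Since $\varphi'$ commutes with $T$, it induces maps
\[
\bar\varphi:\gr^{a+k}M^\circ\longrightarrow\gr^{a+m+k}M^\circ\qquad(0\le k<s).
\]
Now $\gr^kV$ is the kernel of $Y:\gr^kM^\circ\to\gr^{k+1}M^\circ$. As $s\ge2$, it follows that $\bar\varphi$ maps $\gr^aV$ to $\gr^{a+m}V$. This map is nonzero, because $\bar\varphi$ is nonzero on $\gr^aM^\circ$ and commutes with $\varpi$. It is $H$-equivariant, so $m=\ell j$ for some $j\in\ZZ$ by \eqref{eq:chain}. Thus
\begin{equation}\label{eq:s}
s=\ell(B-j-1)+1,\qquad\text{and hence}\qquad j<B,\quad s>\ell .
\end{equation}

Since $s>\ell$, the map $\bar\varphi$ on $\gr^aV$ commutes with $\bar t$ and $\bar T^\ell$, hence with $\theta$. So the endomorphism $\bar t^{-j}\bar\varphi$ of $\gr^aV$ commutes with $H$ and $\theta$. It is therefore a nonzero scalar. If $j=0$, subtracting this scalar from $\varphi$ would decrease $s$. Hence $j\neq0$. Put $v=v_p(j)=v_p(m)$.

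Extend $P$ by zero on $V'$. The $\Lambda$-linear map $P\varphi':F^aN\to N/F^{\ell B}N$ is multiplication by some $f\in\FF((T))$. By the previous paragraph, $f$ has valuation $m$. Equivariance says that $[g,f]$ maps $F^aN$ into $F^{a+m+s}N$ for all $g\in G$. Lemma~\ref{lem:newton} then gives $s\le\ell p^v-\tau_{v+1}$. As $s>\ell$, we must have $v\ge1$. So $\tau_{v+1}\ge\ell$ and
\[
s\le\ell(p^v-1).
\]
On the other hand $B-j\ge p^v$. This is clear if $j<0$. If $0<j<B$, then $v\le n$, so $p^v$ divides $B-j$. Now \eqref{eq:s} gives $s>\ell(p^v-1)$, a contradiction.
\end{proof}

\section{Computation of \texorpdfstring{$\Ext^i(M,M)$}{Ext(M,M)}}

Put $d=h^0(M,M^\circ/M)$. Proposition~\ref{prop:poles} with $B=0$ says that
\begin{equation}\label{eq:short}
\Hom(M,M^\circ/M)=\Hom(M,F^{-\ell}/M).
\end{equation}
In particular $d$ is finite. In the two lemmas below, $B=(p-1)p^n$ with $n\ge1$, and $Q=M/t^BM$.

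\begin{lemma}\label{lem:euler}
We have $h^0(M,Q)-h^1(M,Q)+h^2(M,Q)=0$.
\end{lemma}

\begin{proof}
Call the left side $\EP(Q)$. By Lemma~\ref{lem:duality}, $\EP$ is additive on finite modules. Since $F^0/M\cong F^{\ell B}/t^BM$ by \eqref{eq:shift}, we have $\EP(Q)=\EP(F^0/F^{\ell B})$.

The module $F^0/F^{\ell B}$ is induced from $F^0V/F^{\ell B}V$. By \eqref{eq:chain}, each of the $p+1$ characters $\psi_0\alpha^k$ occurs exactly $B$ times in the latter. These are all the characters of $H$ that agree with $\zeta^{-1}$ on $H\cap Z_D$. Shapiro's lemma gives
\[
\EP(Q)=B\sum_i(-1)^i\dim_\FF\Ext^i_\Lambda(M,\FF)=B\cdot\rank_\Lambda M .
\]
The rank is zero, because $M$ is finitely generated over $\FF[[T]]$ and $\Lambda$ is not.
\end{proof}

\begin{lemma}\label{lem:count}
We have $h^0(M,Q)\le d+1\le h^0(t^BM,M^\circ/M)$.
\end{lemma}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:poles} and the first isomorphism in \eqref{eq:shift}.

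By \eqref{eq:short}, every element of $\Hom(M,M^\circ/M)$ kills $T^{2\ell}M$, which contains $F^{3\ell}$. The second isomorphism in \eqref{eq:shift} therefore gives $d$ independent maps $t^BM\to F^{-\ell}/M$. It remains to find one more map.

Let $\iota$ act as $1$ on $V$ and as $-1$ on $V'$, and put $R=\iota\,t^{-p^{n+1}}$. Both factors commute with $H$ and anticommute with $\varpi$, so $R$ commutes with $H$ and $\varpi$. For $g\in G$, formula \eqref{eq:central} gives $[g,R]=O(-p^{n+1})$. Since
\[
\ell B-p^{n+1}=p^n\bigl(\ell(p-1)-p\bigr)\ge\ell,
\]
the operator $[g,R]$ maps $t^BM$ into $M$. So $R$ defines an element of $\Hom(t^BM,M^\circ/M)$. Its image is not contained in $F^{-\ell}/M$, because $R\,t^BM=\iota\,t^{-p^n}M\supseteq F^{\ell-\ell p^n}$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Assume \ref{A1}. Then $\Hom(M,M)=\FF$, the groups $\Ext^i(M,M)$ vanish for $i\ge3$, and
\[
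\Ext^1(M,M)\cong\Hom(M,M^\circ/M)\cong\Ext^2(M,M)^\vee .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:duality} covers the degrees $i\ge2$. By Proposition~\ref{prop:poles}, an element of $\Hom(M,M^\circ)$ is congruent to a scalar modulo $F^{\ell B-\ell}$ for arbitrarily large $B$. Hence $\Hom(M,M)=\Hom(M,M^\circ)=\FF$. It follows that the connecting map $\Hom(M,M^\circ/M)\to\Ext^1(M,M)$ is injective.

It remains to show $h^1(M,M)\le d$. For $B$ and $Q$ as above we have an exact sequence
\[
\Ext^1(M,M)\xrightarrow{\rho_B}\Ext^1(M,Q)\to\Ext^2(M,t^BM)\to\Ext^2(M,M)\to\Ext^2(M,Q)\to0 .
\]
By Lemmas~\ref{lem:euler}, \ref{lem:duality} and~\ref{lem:count},
\begin{align*}
\rank\rho_B&=h^1(M,Q)-h^2(M,Q)-h^2(M,t^BM)+h^2(M,M)\\
&=h^0(M,Q)-h^0(t^BM,M^\circ/M)+d\ \le\ d .
\end{align*}
The kernels of the $\rho_B$ decrease with $B$, and their intersection is zero by \eqref{eq:limit}. Hence $h^1(M,M)\le d$.
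\end{proof}

\section{Principal parts}\label{sec:count}

We now assume \ref{A2} as well, and prove that $d=3$. Since $0\le w_i<\ell$, the chain \eqref{eq:chain} shows that
\begin{equation}\label{eq:eigen}
\text{the $\psi_i$-eigenspace of $F^{-\ell}V/ZL$ has basis $Z^{-n_i}e_{i+1},\ e_i$.}
\end{equation}

\subsection{Leading coefficients and self-duality}

\begin{lemma}\label{lem:beta}
We have $2\beta_i=\varepsilon-n_{i+1}$ in $\FF$.
\end{lemma}

\begin{proof}
By \ref{A2} and Lemma~\ref{lem:duality}, there is a perfect pairing $M\times M^\circ/M\to\FF$ with $\langle gx,gx'\rangle=\eta(g)\langle x,x'\rangle$ for $g\in\cO_D^\times$. The adjoints of $Y$ and $Z$ are $-Y$ and $-Z$. By \eqref{eq:L} and \eqref{eq:M},
\begin{equation}\label{eq:orth}
\langle\fm^kM,Z^{\varepsilon-k}L\rangle=0\qquad(k\ge0).
\end{equation}
The class of $Z^{\varepsilon-1}e_{i+1}$ in $M^\circ/M$ is nonzero and orthogonal to $\fm M$. Its character is $\eta\psi_i^{-1}$ by \eqref{eq:chars}. As $M/\fm M$ is multiplicity free, $c_i:=\langle u_i,Z^{\varepsilon-1}e_{i+1}\rangle$ is nonzero. For $k\ge1$ we have $Z^ku_i\equiv Z^ke_i$ modulo $\fm^{k+1}M$, so
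\[
\langle Z^ke_i,Z^{\varepsilon-1-k}e_{i+1}\rangle=(-1)^kc_i .
\]
Put $k'=\varepsilon-n_{i+1}-k$, and insert \eqref{eq:Y} into $\langle YZ^ke_i,Z^{k'}e_i\rangle=-\langle Z^ke_i,YZ^{k'}e_i\rangle$. The error terms pair to zero by \eqref{eq:orth}. We obtain
\[
(-1)^{n_{i+1}}(k-\beta_i)\,c_{i+1}=(\varepsilon-n_{i+1}-k-\beta_i)\,c_i\qquad(k\ge1).
\]
Both sides are affine in $k$, so they agree as polynomials. Evaluate them at $\beta_i$.
\end{proof}

For $a=(a_0,a_1)\in\FF^2$, let $\Phi_a$ be the $\FF((Z))$-linear operator on $V$ with
\[
\Phi_a(e_i)=a_ib_iZ^{-n_i}e_{i+1}.
\]
It commutes with $H$. Using \eqref{eq:Y} and $n_i\le p-2$, we find
\begin{equation}\label{eq:kappa}
[Y,\Phi_a](Z^ke_i)\equiv\kappa_i(k)Z^{k-1}e_i\pmod{Z^{k+2}L},
\end{equation}
where $\kappa_i(k)=b_0b_1\bigl(a_i(k-n_i-\beta_{i+1})-a_{i+1}(k-\beta_i)\bigr)$. By Lemma~\ref{lem:beta},
\begin{equation}\label{eq:symmetry}
\kappa_i(k)=b_0b_1\bigl(a_i(k-\varepsilon+\beta_{i+1})-a_{i+1}(k-\beta_i)\bigr)=\kappa_{i+1}(\varepsilon-k).
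\end{equation}

\subsection{The irreducible case}

\begin{proposition}\label{prop:irr}
If $\varepsilon=0$, then $d=3$.
\end{proposition}

\begin{proof}
Here $M=L\oplus L'$, and $M^\circ/M$ is induced from $V/L$. So
\[
\Hom(M,M^\circ/M)=\Hom_\Lambda(L,V/L)^H\oplus\Hom_\Lambda(L',V/L)^H .
\]
By \eqref{eq:short} and \eqref{eq:eigen}, every element of the first summand is induced by a unique $\Phi_a$. By \eqref{eq:kappa}, the map $L\to V/L$ induced by $\Phi_a$ commutes with $Y$ if and only if $\kappa_0(0)=\kappa_1(0)=0$. By \eqref{eq:symmetry}, both conditions read $a_0\beta_1+a_1\beta_0=0$. Since $2\beta_i=-n_{i+1}\ne0$, the first summand has dimension $1$.

Let $I$ be the image of an element of the second summand, and let $k\ge0$ be minimal with $I\subseteq Z^{-k}L/L$. The conjugate of \eqref{eq:L} gives $ZL'\subseteq\fm^2L'$, so $ZI\subseteq\fm^2I$. If $k\ge2$, this implies $I\subseteq Z^{1-k}L/L$, contrary to minimality. Hence the second summand is $\Hom_H(L'/\fm L',Z^{-1}L/L)$. Both arguments are isomorphic to $\psi_0\alpha\oplus\psi_1\alpha$, so it has dimension $2$.
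\end{proof}

\subsection{The reducible case}

\begin{proposition}\label{prop:red}
If $\varepsilon=1$, then $d=3$.
\end{proposition}

\begin{proof}
Here $M=\FF u_0\oplus\FF u_1\oplus ZL\oplus YL'$, and $\varpi u_i=\delta_iu_{i+1}$ with $\delta_0=1$ and $\delta_1=\zeta(p)^{-1}$. Thus $\varpi e_i=\delta_ie_{i+1}'$ and $\varpi e_i'=\delta_ie_{i+1}$. The module $M$ is generated by $u_0$. By \eqref{eq:short}, evaluation at $u_0$ embeds $\Hom(M,M^\circ/M)$ into the $\psi_0$-eigenspace of $F^{-\ell}/M$. By \eqref{eq:eigen} and its conjugate, this eigenspace has basis
\[
e_0\equiv-e_0',\qquad Z^{-n_0}e_1,\qquad Y^{-n_1}e_1' .
\]
We show that the evaluation map is onto. The first basis vector comes from the homomorphism that kills $\fm M$ and sends $u_0\mapsto e_0$, $u_1\mapsto-e_1$.

For the other two, extend $\Phi_a$ to $M^\circ$ so that it commutes with $\varpi$. It then commutes with $Y$ on $V'$. Define a linear map $C:M\to M^\circ$ that vanishes on $u_0$, $u_1$ and $\fm^2M$ by
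\[
C(Ze_i)=\kappa_i(1)Y^{-1}e_i',\qquad C(Ye_i')=\kappa_i(0)Z^{-1}e_i .
\]
It commutes with $H$. It also commutes with $\varpi$, because $\kappa_i(1)=\kappa_{i+1}(0)$ by \eqref{eq:symmetry}. Put $\varphi=\Phi_a+C$. By \eqref{eq:kappa}, $[Y,\varphi]$ maps $\fm^2M$ into $M$. On the remaining vectors, \eqref{eq:kappa} and \eqref{eq:L} give the following congruences modulo $M$:
\begin{align*}
[Y,\varphi](u_i)&\equiv\kappa_i(0)Z^{-1}e_i-C(Ye_i')=0,\\
[Y,\varphi](Ze_i)&\equiv\kappa_i(1)e_i+YC(Ze_i)=\kappa_i(1)u_i\equiv0,\\
[Y,\varphi](Ye_i')&=\kappa_i(0)YZ^{-1}e_i\equiv0 .
\end{align*}
So the continuous map $M\to M^\circ/M$ induced by $\varphi$ commutes with $H$, $\varpi$ and $Y$, and hence with $Z$. It is therefore a homomorphism of modules. Its value at $u_0$ is
\[
a_0b_0Z^{-n_0}e_1+a_1b_1\zeta(p)Y^{-n_1}e_1',
\]
and $a_0,a_1$ are arbitrary.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:abstract}
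If $\pi$ satisfies \ref{A1} and \ref{A2}, then $\Ext^i_{D^\times,\zeta}(\pi,\pi)$ has dimension $1,3,3$ for $i=0,1,2$, and is zero for $i\ge3$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:reduction} with Propositions~\ref{prop:irr} and~\ref{prop:red}.
\end{proof}

\section{Application to the mod \texorpdfstring{$p$}{p} Jacquet--Langlands correspondence}\label{sec:JL}

Let $\omega$ be the mod $p$ cyclotomic character, and $\omega_2$ a fundamental character of niveau two. We call $\rhobar$ \emph{generic} in either of the following cases:
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item it is absolutely irreducible, and a twist of it restricts to $\omega_2^{r+1}\oplus\omega_2^{p(r+1)}$ on inertia, with $2\le r\le p-3$;
\item it is reducible, and a twist of it restricts to $\left(\begin{smallmatrix}\omega^{r+1}&*\\0&1\end{smallmatrix}\right)$ on inertia, with $1\le r\le p-4$.
\end{enumerate}
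The verification of our assumptions uses the same sources as \cite[\S7]{Tan26}.

\begin{proposition}\label{prop:JL}
If $\rhobar$ is generic, then $\pi=\JL(\rhobar)$ satisfies \ref{A1} and \ref{A2}.
\end{proposition}

\begin{proof}
Condition \ref{A1}, in its irreducible form in case a) and its reducible form in case b), is the description of the graded module obtained by Hu and Wang \cite[Theorem 4.17]{HW24a}, \cite[Proposition 6.1]{HW24b}.

For \ref{A2}, let $\DD$ denote Kohlhaase's derived smooth duality for either group, and $\DD^i$ its cohomology. We use the following results.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item We have $\DD^i\pi(\rhobar)=0$ for $i\ne1$, and $\DD^1\pi(\rhobar)\cong\pi(\rhobar)\otimes(\zeta^{-1}\circ\det)$. For semisimple $\rhobar$ this is \cite[Proposition 5.4, Theorem 5.13]{Koh17}. Otherwise $\pi(\rhobar)$ is the unique nonsplit extension of one principal series $\pi_2$ by another $\pi_1$ \cite[\S8]{Pas13}. The functor $\DD^1(-)\otimes(\zeta\circ\det)$ is an exact duality on representations built from $\pi_1$ and $\pi_2$, and it exchanges these two. So it preserves this extension.
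\item We have $\cS^i(\pi(\rhobar))=0$ for $i\ne1$. See \cite[Theorem 3.2, Proposition 4.7]{Sch18} for $i\ne2$. For $i=2$, see \cite[Theorem 4.6]{Lud17} and \cite[Theorem 1.2]{HW24b}.
\item On admissible complexes, $\DD\circ\cS\cong(\cS\circ\DD)[2](1)$, where $\cS$ is the derived functor with cohomology $\cS^i$ \cite[Theorem 1.1]{HM}. On the underlying $D^\times$-representations, $\cS^1$ turns the twist by $\zeta^{-1}\circ\det$ into the twist by $\eta$ \cite[Lemma 7.4]{DPS23}.
\item We have $(\DD^1\pi)^\vee\cong\E^2(M)$ \cite[Corollary 3.15, Theorems 4.1 and 5.1]{Koh17}.
\end{enumerate}
By (1)--(3), $\DD^1\cS^1(\pi(\rhobar))\cong\cS^1(\pi(\rhobar))\otimes\eta$ as $D^\times$-representations. By \eqref{eq:JL} and (4), this means $(\E^2(M)\otimes\eta)^{\oplus2}\cong M^{\oplus2}$. Finitely generated $\FF[[\cO_D^\times]]$-modules are noetherian and have profinite endomorphism rings. So the indecomposable ones have local endomorphism rings, and the Krull--Schmidt theorem applies. This gives \ref{A2}.
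\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:JL}, Theorem~\ref{thm:abstract} applies to $\JL(\rhobar)$.
\end{proof}

\end{document}
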